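\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ed}{\operatorname{ed}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Ver}{\operatorname{Ver}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_a}

\begin{document}

\title[Essential dimension of commutative group schemes]
{Essential dimension at $p$ of commutative\\ group schemes in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

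\begin{abstract}
Let $G$ be a finite commutative group scheme over an algebraically closed field $F$ of characteristic $p>0$, with Frobenius $\Fr$ and Verschiebung $\Ver$. We prove that
\[
\ed_F(G;p)=
\begin{cases}
\dim\Lie(G)+1, & \text{if $\ker\Fr\subset\im\Ver$ and $G$ is not diagonalizable,}\\
\dim\Lie(G), & \text{otherwise.}
\end{cases}
\]
This determines the essential dimension at $p$ of every commutative affine group scheme of finite type over $F$. The formula extends to finite group schemes with central identity component.
\end{abstract}

\subjclass[2020]{14L15, 20G15, 14G17}

\keywords{Essential dimension, finite group scheme, Barsotti--Tate group, wild ramification, Cartier operator}

\maketitle

\section{Introduction}

Fix a field $F$ of characteristic $p>0$ and an affine group scheme $G$ of finite type over $F$. All torsors will be taken in the fppf topology.

If $\tau$ is a $G$-torsor over a field $K\supset F$, its essential dimension $\ed_F(\tau)$ is the least transcendence degree over $F$ of a subfield of $K$ over which $\tau$ can be defined. Taking the supremum over all $K$ and $\tau$ gives $\ed_F(G)$. If we only allow $p$-closed fields $K$, that is, fields all of whose finite extensions have $p$-power degree, we obtain the essential dimension at $p$, written $\ed_F(G;p)$. Clearly $\ed_F(G;p)\leqslant\ed_F(G)$. Background on both invariants can be found in~\cite{merkurjev}.

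At a prime different from the characteristic, the essential dimension of a finite group was computed by N.~Karpenko and A.~Merkurjev~\cite{km}. At the characteristic itself there are two general results. D.~Tossici and A.~Vistoli~\cite[Theorem 1.2]{tv} proved that
\begin{equation}\label{e.tv}
\ed_F(G)\geqslant\dim\Lie(G)-\dim(G),
\end{equation}
and the same bound holds at $p$. Z.~Reichstein and A.~Vistoli~\cite{rv} proved that $\ed_F(G;p)=1$ for every smooth finite $G$ of order divisible by $p$.

For finite group schemes that are not smooth, the problem is to decide how far~\eqref{e.tv} is from the truth. It is an equality for trigonalizable group schemes of height one~\cite[Corollary 4.5]{tv}, and the question of equality in greater height is raised in~\cite[Example 4.8]{tv}. N.~Fakhruddin's classification of finite group schemes of essential dimension one~\cite{fakhruddin} shows that~\eqref{e.tv} is strict for the $p$-torsion of a supersingular elliptic curve. That classification rests on L\"uroth's theorem and does not apply at $p$. Conjectures of A.~Ledet~\cite{ledet} and Tossici~\cite[Conjecture 1.4]{tossici} predict an arbitrarily large gap in~\eqref{e.tv} for commutative unipotent $G$.

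We determine the gap at $p$ exactly, for a class which contains the smooth and the commutative finite group schemes over any algebraically closed field. For a commutative group scheme $H$, let $\Fr_H\colon H\to H^{(p)}$ and $\Ver_H\colon H^{(p)}\to H$ be its Frobenius and Verschiebung. Recall that a finite group scheme $G$ is linearly reductive if and only if its identity component $G^0$ is of multiplicative type and $p$ does not divide $|G/G^0|$.

\begin{theorem}\label{thm.main}
Let $F$ be a perfect field of characteristic $p>0$ and $G$ be a finite group scheme over $F$. Assume that $G^0$ is central in $G$ and that the multiplicative part of $G^0$ is split. Then
\[
\ed_F(G;p)=
\begin{cases}
\dim\Lie(G)+1, & \text{if $\ker\Fr_{G^0}\subset\im\Ver_{G^0}$ and}\\
& \text{$G$ is not linearly reductive,}\\[2pt]
\dim\Lie(G), & \text{otherwise.}
\end{cases}
\]
\end{theorem}

For $G^0=1$ this is the theorem of~\cite{rv} over a perfect field, of which we obtain a different proof. In general, the inclusion $\ker\Fr\subset\im\Ver$ says that the $p$-torsion of $G^0$ is a truncated Barsotti--Tate group of level one. For example, let $E$ be a supersingular elliptic curve. Then $E[p^n]$ has essential dimension $2$ at $p$ for every $n\geqslant1$. So does $E[p^n]\times\alpha_p$, while for $E[p^n]\times\mu_p$ the value is $3$.

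The proof looks for free actions of $G$ on function fields which preserve a valuation. That fixed points control essential dimension at $p$ is a familiar principle; see~\cite{ry}, \cite{dr} and~\cite{rv}. For infinitesimal commutative unipotent $G$, generically free rational actions exist already in dimension $\dim\Lie(G)$, by work of B.~Gouthier~\cite{gouthier}, so the difficulty lies in the valuation. We construct valued actions by deforming a purely inseparable extension. We obstruct them by two incompatible estimates, one coming from $\Fr$ and one from $\Ver$. The second estimate is modeled on O.~Hyodo's inequality for cyclic extensions of degree $p^2$~\cite{hyodo}.

Theorem~\ref{thm.main} does not settle the conjectures of Ledet and Tossici, which concern $\ed_F(G)$. It gives the exact limit of any approach to them that is insensitive to extensions of degree prime to $p$. We also leave open the exact value of $\ed_F(G;p)$ when $G^0$ is not central.

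\section{Valuations and versality}
\label{sect.versality}

From now on $F$ is perfect. In this section $G=D\times U$, where $D$ is a product of group schemes of the form $\mu_{p^a}$ and $U$ is finite and unipotent.

A \emph{$G$-field} is a finitely generated field extension $L/F$ with a coaction $\rho\colon L\to L\otimes_F F[G]$, such that $\Spec(L)$ is a $G$-torsor over the field of invariants $K=L^G$. We write $\rho_H$ for the coaction of a subgroup $H$, and $f$ for $f\otimes1$. Let $d$ be the transcendence degree of $L/F$. Then $[L:L^p]=p^d$ and $\dim_L\Omega_L=d$. The torsor property gives $L\otimes_F\Lie(G)\simeq\Der_K(L)$, and hence
\begin{equation}\label{e.forms}
\dim_L\,(L\cdot dK)=d-\dim\Lie(G).
\end{equation}
In particular, $d\geqslant\dim\Lie(G)$, with equality if and only if $K\subset L^p$.

A nontrivial discrete absolute value $|\cdot|$ on $L$, trivial on $F$, is \emph{divisorial} if its residue field has transcendence degree $d-1$. We will use two standard facts.

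\smallskip
(i) The valuation ring of a divisorial absolute value is essentially of finite type over $F$. The restriction to a subfield containing $F$ is trivial or divisorial. The extensions to a finite field extension $L'/L$ are divisorial, and their ramification indices and residue degrees satisfy $\sum e_if_i=[L':L]$.

\smallskip
(ii) Let $t_1$ be a uniformizer and let $t_2,\dots,t_d$ lift a $p$-basis of the residue field. For every power $q$ of $p$, the monomials $t^I$ with exponents in $\{0,\dots,q-1\}$ form a basis of $L$ over $L^q$. This basis is orthogonal: $|\sum a_It^I|=\max|a_It^I|$ for $a_I\in L^q$.

\smallskip
For a finite-dimensional $F$-algebra $R$, define the norm of an element of $L\otimes_FR$ as the largest absolute value of its coordinates in an $F$-basis of $R$. This norm is submultiplicative and does not depend on the basis. We call a divisorial absolute value on a $G$-field $L$ \emph{admissible} if
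\begin{equation}\label{e.adm}
|\rho(f)|\leqslant|f|\quad\text{and}\quad|\rho_U(f)-f|<|f|\qquad\text{for all } f\in L^*.
\end{equation}
In this case $G$ acts on the valuation ring, and acts on the residue field through $D$. We call an admissible absolute value \emph{linear} if the residue field is equivariantly isomorphic to the function field of $\PP(V)$, for some representation $V$ of $D$.

\begin{proposition}\label{prop.versal}
{\rm(a)} If a $G$-field of transcendence degree $d$ has a linear admissible absolute value, then $\ed_F(G;p)\leqslant d$.

{\rm(b)} Suppose $F$ is algebraically closed and some $G$-field has an admissible absolute value. Then there is a $G$-field $L$ of transcendence degree at most $\ed_F(G;p)$. If $U\neq1$, we can choose $L$ to have an admissible absolute value.
\end{proposition}

\begin{proof}
(a) We adapt the argument of~\cite[Section 8]{dr}. By (i), the valuation ring is a localization of a finitely generated $F$-algebra, which we may enlarge to be $G$-stable. Since $G$ is finite, the center of the valuation has a basis of $G$-stable affine neighborhoods. We thus obtain a smooth affine $G$-variety $X$ with the given function field, and a $G$-stable divisor $\Delta\subset X$ which is isomorphic to a $G$-stable dense open subset of $\PP(V)$. The variety $X$ is geometrically irreducible, because $F$ is algebraically closed in the residue field. Some dense open $X^\circ\subset X$ is a $G$-torsor over a variety $Y$ of dimension $d$.

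Let $\tau$ be a $G$-torsor over a $p$-closed field $K$. The twist ${}^\tau\!X$ is smooth and geometrically irreducible. It contains ${}^\tau\!\Delta$, which is open and dense in the projective space $\PP({}^\tau V)$. As $K$ is infinite, ${}^\tau\!X$ has a $K$-point. By a theorem of J.-L.~Colliot-Th\'el\`ene, $p$-closed fields are large~\cite[\S5.8]{jarden}: a smooth irreducible $K$-variety with a $K$-point has a dense set of them. So ${}^\tau\!X^\circ$ has a $K$-point. This means that $\tau$ is the fiber of $X^\circ\to Y$ over a $K$-point of $Y$, and therefore $\ed_F(\tau)\leqslant d$.

(b) Let $L_1$ be a $G$-field with an admissible absolute value, and let $K_1=L_1^G$. Passing to a $p$-closure of $K_1$, we find a finite extension $K_2/K_1$ of degree prime to $p$ such that the torsor $L_2=L_1\otimes_{K_1}K_2$ descends to a finitely generated subfield $K\subset K_2$ of transcendence degree at most $\ed_F(G;p)$. Since $|G|$ is a power of $p$, the algebra $L_2$ is a field. The descended torsor is therefore the spectrum of a $G$-stable subfield $L\subset L_2$.

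By (i), the absolute value of $K_1$ has an extension to $K_2$ with ramification index and residue degree prime to $p$. Extend it further to $L_2$. The extension $L_1/K_1$ is normal and its automorphism group $G(F)$ preserves the given absolute value of $L_1$. So the latter is the only extension from $K_1$ to $L_1$, and $e(L_1/K_1)f(L_1/K_1)=|G|$.

Let $(b_j)$ be the usual basis of $L_1/K_1$, made of products of powers of a uniformizer and lifts of a basis of the residue extension. The residue degrees of $L_1$ and $K_2$ over $K_1$ are coprime, and so are the ramification indices. Hence $(b_j)$ is an orthogonal basis of $L_2$ over $K_2$. The maps $\rho$ and $\rho_U$ are $K_2$-linear, so~\eqref{e.adm} passes from the $b_j$ to all of $L_2$, and in particular to $L$.

If $U\neq1$, then $0<|\rho_U(f)-f|<|f|$ for some $f\in L$. So the absolute value is nontrivial on $L$, and it is divisorial by (i).
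\end{proof}

\section{Proof of Theorem~\ref{thm.main}}
\label{sect.proof}

The theorem will be deduced from the two lemmas below. They are proved in Sections~\ref{sect.step} and~\ref{sect.obstruction}. In both, $G=D\times U$ is as in Section~\ref{sect.versality}.

\begin{lemma}\label{lem.step}
Let $Z$ be a central subgroup of $U$, isomorphic to $\ZZ/p\ZZ$ or to $\alpha_q$ for some power $q>1$ of $p$, and let $H=G/Z$. Suppose that $d>\dim\Lie(H)$ and that some $H$-field of transcendence degree $d$ has a linear admissible absolute value. Then so does some $G$-field of transcendence degree $d$.
\end{lemma}

\begin{lemma}\label{lem.obstruction}
Suppose that $F$ is algebraically closed, that $G$ is commutative and killed by $p$, that $\im\Ver_G=\ker\Fr_G$, and that $U\neq1$. Then no $G$-field of transcendence degree $\dim\Lie(G)$ has an admissible absolute value.
\end{lemma}

For any finite group scheme $G$, the kernel of Frobenius has order $p^{\dim\Lie(G)}$. This is also the index of $\Fr(G)$ in $G^{(p)}$. Applying this to the quotient by a normal subgroup $N$, we get
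\begin{equation}\label{e.index}
p^{\dim\Lie(G/N)}=[\,G^{(p)}:\Fr(G)\cdot N^{(p)}\,].
\end{equation}
Thus $\dim\Lie(G/N)\leqslant\dim\Lie(G)$, with equality if and only if $N^{(p)}\subset\Fr(G)$.

Now let $G$ be as in Theorem~\ref{thm.main}, and put $r=\dim\Lie(G)$. Since $F$ is perfect and $G^0$ is central, $G=G^0\times G_{\rm red}$. Moreover $G^0=D\times U^0$, with $D$ as above and $U^0$ commutative, infinitesimal and unipotent.

\smallskip
\emph{Upper bounds.} Every $p$-closed extension of $F$ contains a $p$-closure of $F$, so we may assume that $F$ is $p$-closed. Its absolute Galois group is then a pro-$p$ group. It follows that $G_{\rm red}$ has a Sylow $p$-subgroup $P$ defined over $F$, and that $P$ has a central series with factors $\ZZ/p\ZZ$. Over a $p$-closed field, a finite \'etale scheme of degree prime to $p$ has a rational point, so every $G$-torsor reduces to $G^0\times P$. We may therefore assume that $G=D\times U$, where $U=U^0\times P$. For groups of this form we claim:
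\begin{equation}\label{e.claim}
\parbox{0.8\textwidth}{for every $d>\dim\Lie(G)$, some $G$-field of transcendence degree $d$ has a linear admissible absolute value.}
\end{equation}
If $U=1$, take the function field of a faithful $d$-dimensional representation of $D$, with the order of vanishing at the origin. Otherwise choose a central subgroup $Z\simeq\alpha_p$ of $U^0$ or $Z\simeq\ZZ/p\ZZ$ of $P$. By~\eqref{e.index}, $d>\dim\Lie(G/Z)$. The claim follows by induction on $|U|$ and Lemma~\ref{lem.step}.

By Proposition~\ref{prop.versal}(a), we conclude that $\ed_F(G;p)\leqslant r+1$. If $G$ is linearly reductive, then $G=D$, and $\ed_F(G;p)\leqslant r$ by Kummer theory.

Suppose that $\ker\Fr_{G^0}\not\subset\im\Ver_{G^0}$, so that $\dim\Lie(\im\Ver_{G^0})<r$. Define $A\subset U^0$ by $A^{(p)}=\ker\Ver_{G^0}$. Then $(G^0/A)^{(p)}\simeq\im\Ver_{G^0}$, so $\dim\Lie(G/A)<r$. By~\eqref{e.index}, $A^{(p)}\not\subset\Fr(G)$. An infinitesimal commutative group over a perfect field which is killed by $\Ver$ is a product of groups $\alpha_q$; see~\cite[IV, \S3, no.~6]{dg}. So some factor $Z\simeq\alpha_q$ of $A$ satisfies $Z^{(p)}\not\subset\Fr(G)$, that is, $\dim\Lie(G/Z)<r$. Apply~\eqref{e.claim} to $G/Z$ with $d=r$, then Lemma~\ref{lem.step}, and then Proposition~\ref{prop.versal}(a). This gives $\ed_F(G;p)\leqslant r$.

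\smallskip
\emph{Lower bounds.} We may assume that $F$ is algebraically closed. Note that $\ed_F(H;p)\leqslant\ed_F(G;p)$ for every subgroup $H\subset G$. Indeed, if the $G$-torsor induced by an $H$-torsor over $K$ descends to a torsor $T_0$ over $K_0$, then the $H$-torsor is given by a $K$-point of the finite $K_0$-scheme $T_0/H$. So it descends to a finite extension of $K_0$.

Applying~\eqref{e.claim}, Proposition~\ref{prop.versal}(b) and~\eqref{e.forms} to $G^0$, we recover the bound $\ed_F(G;p)\geqslant r$.

Suppose finally that $\ker\Fr_{G^0}\subset\im\Ver_{G^0}$ and that $G$ is not linearly reductive. Then $G$ has a commutative subgroup $G_1$, equal to $G^0$ or to $G^0\times\ZZ/p\ZZ$, which is not diagonalizable. Let $H=G_1[p]$. The unipotent part of $H$ is nontrivial. Since $\Ver\circ\Fr=p$, the group $H$ contains $\ker\Fr_{G_1}$, and so $\dim\Lie(H)=r$. Since $\Fr\circ\Ver=p$, the group $H^{(p)}$ is the preimage of $\ker\Fr_{G_1}$ under $\Ver_{G_1}$. Our hypothesis now gives $\im\Ver_H=\ker\Fr_H$.

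If $\ed_F(H;p)\leqslant r$, then~\eqref{e.claim}, Proposition~\ref{prop.versal}(b) and~\eqref{e.forms} produce an $H$-field of transcendence degree exactly $r$ with an admissible absolute value. This contradicts Lemma~\ref{lem.obstruction}. Hence $\ed_F(G;p)\geqslant\ed_F(H;p)\geqslant r+1$.
\qed

\section{Proof of Lemma~\ref{lem.step}}
\label{sect.step}

Let $L$ be the given $H$-field and let $K=L^H$. Put $q=|Z|$. Then $Z$ is the kernel of the endomorphism $z\mapsto z^q-\epsilon z$ of $\Ga$, where $\epsilon=1$ if $Z$ is \'etale and $\epsilon=0$ otherwise. By~\eqref{e.forms} there is an element $y\in K\setminus L^p$.

\smallskip
\emph{Step 1. There is an $H$-field $L_0\subset L$ such that $L=L_0(y)$, $y^q\in L_0$ and $[L:L_0]=q$.}

It suffices to prove this for $q=p$ and arbitrary $y\in K\setminus L^p$. Indeed, $y^p$ is then an invariant element of $L_0\setminus L_0^p$, and we can repeat the construction.

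Write $H=D\times U'$. Choose $y_1=y,y_2,\dots,y_m\in K$ whose differentials form a basis of $L\cdot dK$. The $D$-torsor $L^{U'}$ is generated over $K$ by $s=\dim\Lie(D)$ eigenvectors $x_1,\dots,x_s$. The $H$-invariant forms $dy_j$ and $\dlog x_i$ span $L\cdot d(L^{U'})$. By~\eqref{e.forms}, applied to $H$ and to $U'$, they are linearly independent. By descent along the torsor $L/K$, we can complete them to a basis of $\Omega_L$ consisting of $H$-invariant forms.

Let $\partial$ be the member of the dual basis which corresponds to $dy$. It is a derivation of $L$ commuting with $H$, and $\partial y=1$. The derivation $\psi=\partial^p$ kills every $y_j$ and $x_i$, so it kills $L^{U'}$. Thus $\psi$ is a $U'$-invariant derivation of the $U'$-torsor $L/L^{U'}$. After a field extension splitting this torsor, $\psi$ becomes an element of the Lie algebra of the unipotent group $U'$. Hence $\psi^{p^j}=0$ for some $j\geqslant0$.

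If $j>0$, put $\partial'=\partial+y^{p-1}\psi$. This derivation again commutes with $H$ and sends $y$ to $1$. Since $\psi$ commutes with $\partial$ and with multiplication by $y$, Jacobson's formula reduces to
\[
(\partial')^p=\partial^p+(y^{p-1}\psi)^p+\ad(\partial)^{p-1}(y^{p-1}\psi)
=\psi+y^{p(p-1)}\psi^p-\psi=y^{p(p-1)}\psi^p.
\]
So replacing $\partial$ by $\partial'$ lowers $j$. After finitely many replacements we have $\partial^p=0$.

Now $L_0=\ker\partial$ is an $H$-stable subfield of index $p$, and $L=\bigoplus_{i<p}L_0y^i$. Taking invariants gives $K=\bigoplus_{i<p}L_0^Hy^i$. Hence $L=L_0\otimes_{L_0^H}K$, and $L_0$ is an $H$-torsor over $L_0^H$.

\smallskip
\emph{Step 2. A family of $G$-torsors.}

Let $K_0=L_0^H$. Since $\Ga$ has no higher cohomology over a field, $H^2(K_0,Z)=0$. So $L_0$ lifts to a $G$-torsor over $K_0$. Being a $Z$-torsor over $L_0$, the lift has coordinate ring $L_0[z]/(z^q-\epsilon z-f)$ for some $f\in L_0$, where $Z$ acts on $z$ by translation. As $Z$ is central, $\rho(z)-z$ is $Z$-invariant. In other words,
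\[
\rho(z)=z+c\qquad\text{with } c\in L_0\otimes_FF[G].
\]
The same formula defines an action of $G$ on the polynomial ring $L_0[z]$, for which $z^q-\epsilon z-f$ is invariant. Therefore, for every $h\in K_0^*$,
\[
L_h=L_0[z]/(z^q-\epsilon z-f-h^qy^q)
\]
is a $G$-torsor over $K_0$. In terms of the generator $w=z/h$ we have
\begin{equation}\label{e.w}
w^q=y^q+h^{-q}f+\epsilon h^{1-q}w,\qquad \rho(w)=w+h^{-1}c.
\end{equation}

\smallskip
\emph{Step 3. For $|h|$ large, $L_h$ is the required $G$-field.}

Identify $L_h$ with $L$ by the $L_0$-linear bijection $w^i\mapsto y^i$, $0\leqslant i<q$. This gives $L$ a second multiplication $*_h$ and a second coaction $\rho_h$ of $G$. The first coaction $\rho$ is the one that factors through $H$. By~\eqref{e.w}, for $0\leqslant i,j<q$,
\[
|y^i*_hy^j-y^{i+j}|\to0\quad\text{and}\quad|\rho_h(y^i)-y^i|\to0\qquad\text{as }|h|\to\infty.
\]
Here $|h|$ can be made arbitrarily large, because $L/K_0$ is finite.

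Write $a\in L$ as $\sum a_iy^i$ with $a_i\in L_0$. The maps $a\mapsto a_i$ are linear over $L^q\subset L_0$. By (ii) they are bounded: $|a_i|\leqslant C|a|$ for a constant $C$. The product $*_h$ is $L_0$-bilinear, $\rho_h(a)=\sum\rho(a_i)\rho_h(y^i)$, and $|\rho(a_i)|\leqslant|a_i|$. So if $|h|$ is large enough, then for all $a,b\in L^*$,
\begin{equation}\label{e.close}
|a*_hb-ab|<|ab|\qquad\text{and}\qquad|\rho_h(a)-\rho(a)|<|a|.
\end{equation}

The first inequality shows that $|\cdot|$ is multiplicative for $*_h$. Hence the finite $L_0$-algebra $L_h$ is a field, and $|\cdot|$ is a discrete absolute value on it with the same residue field as before. In particular, it is divisorial. The second inequality shows that~\eqref{e.adm} holds for $\rho_h$, and that the action on the residue field is unchanged. So $|\cdot|$ is a linear admissible absolute value on $L_h$.
\qed

\section{Proof of Lemma~\ref{lem.obstruction}}
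\label{sect.obstruction}

Assume that $L$ is a $G$-field of transcendence degree $r=\dim\Lie(G)$ with an admissible absolute value. Define $A\subset G$ by $A^{(p)}=\ker\Ver_G$. This is a nontrivial subgroup of $U$. Since $(G/A)^{(p)}\simeq\im\Ver_G=\ker\Fr_G$, we have $\dim\Lie(G/A)=r$.

Let $M=L^A$. This is a $G/A$-field of transcendence degree $r$. So a basis $\xi_1,\dots,\xi_r$ of $\Lie(G/A)$ gives an $M$-basis of $\Der_F(M)$. We attach a real number to each of the extensions $M/L^G$ and $L/M$.

\smallskip
\emph{The number $\mu$.} Choose $t_1,\dots,t_r\in M$ as in (ii), and put a norm on $\Omega_M$ by declaring the basis $\dlog t_1,\dots,\dlog t_r$ to be orthonormal. If $g=\sum a_I^pt^I\in M$, then
\begin{equation}\label{e.dist}
|g-a_0^p|=|dg|\leqslant|g|.
\end{equation}
The Cartier operator sends a closed form $\omega=\sum a_{i,I}^pt^I\dlog t_i$ to $\mathcal{C}\omega=\sum a_{i,0}\dlog t_i$. Hence
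\begin{equation}\label{e.cartier}
|\mathcal{C}\omega|^p\leqslant|\omega|.
\end{equation}
For $\lambda\in\Lie(G/A)^*$, let $\omega_\lambda\in\Omega_M$ be the form with $\omega_\lambda(\xi_i)=\lambda(\xi_i)$ for all $i$. Put $\mu=\max_\lambda|\omega_\lambda|$. Expanding in the basis dual to $(\xi_i)$, we see that
\begin{equation}\label{e.mu}
|\omega|\leqslant\mu\cdot\max_i|\omega(\xi_i)|\qquad\text{for every }\omega\in\Omega_M.
\end{equation}
By~\eqref{e.adm}, $|\xi_it_1|\leqslant|t_1|$. Taking $\omega=\dlog t_1$ gives $\mu\geqslant1$.

\smallskip
\emph{The number $u$.} For every $\chi\in\Hom(A,\Ga)$ there is an element $z\in L$ with $\rho_A(z)=z+\chi$, because $H^1(M,\Ga)=0$. We call $z$ a \emph{generator} for $\chi$. It is unique up to adding an element of $M$. If $\chi\neq0$, then every generator satisfies $|z|>|\rho_A(z)-z|=1$, by~\eqref{e.adm}. The absolute value is discrete and $\Hom(A,\Ga)$ is finite-dimensional over $F$. So there is a least real number $u$ such that every $\chi$ has a generator with $|z|\leqslant u$. Since $A\neq1$, we have $u>1$.

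\smallskip
We will prove that
\begin{equation}\label{e.two}
u^{p-1}\leqslant\mu\qquad\text{and}\qquad\mu^{p-1}<u.
\end{equation}
Together these give $u^{(p-1)^2}<u$, which is impossible as $u>1$.

\smallskip
\emph{The first inequality.} Let $z$ be a generator for $\chi$, and lift $\chi\in F[A]$ to $\tilde\chi\in F[G]$. Then $\rho(z)-z-\tilde\chi$ lies in $L\otimes J$, where $J\subset F[G]$ is the ideal of $A$. Since $\Ver\circ\Fr=p=0$, we have $\Fr(G)\subset A^{(p)}$. This says that $x^p=0$ for every $x\in J$. Therefore
\[
\rho(z^p)=z^p+\tilde\chi^{\,p}.
\]
In particular, $z^p$ is a generator for $\chi^p$. So we can write $z^p=g+e$ with $g\in M$ and $|e|\leqslant u$. The element
\[
\rho(g)-g=\tilde\chi^{\,p}-(\rho(e)-e)
\]
has norm at most $u$, and hence $|\xi_ig|\leqslant u$ for all $i$. By~\eqref{e.mu}, $|dg|\leqslant\mu u$. By~\eqref{e.dist}, there is an $a\in M$ with $|g-a^p|\leqslant\mu u$. Now $z-a$ is a generator for $\chi$, and
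\[
|z-a|^p=|g-a^p+e|\leqslant\mu u.
\]
As $\chi$ was arbitrary, $u^p\leqslant\mu u$. This is the first inequality in~\eqref{e.two}. It shows in particular that $\mu>1$.

\smallskip
\emph{The second inequality.} Let $W_n$ be the additive group of Witt vectors of length $n$. The commutative unipotent group $U$ embeds in a power of some $W_N$; see~\cite[V, \S1, no.~2]{dg}. The Verschiebung of $W_N$ is the shift of coordinates. So $A$ is the subgroup of $U$ on which the first $N-1$ coordinates of each factor vanish, and these coordinates embed $U/A$ in a power of $W_{N-1}$. It follows that $\Lie(G/A)^*$ is spanned by linear forms of two kinds:
\begin{itemize}
\item the differentials of the characters of $D$;
\item the differentials $dm_{n-1}$ at the identity, where $n\geqslant1$ and $m=(m_0,\dots,m_n)\colon G\to W_{n+1}$ is a homomorphism, trivial on $D$, such that $m_0,\dots,m_{n-1}$ vanish on $A$.
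\end{itemize}
If $\lambda$ is of the first kind, then $\omega_\lambda=\dlog x$ for an eigenvector $x\in L^U$ of $D$. So $|\omega_\lambda|\leqslant1<\mu$ by~\eqref{e.dist}. The maximum defining $\mu$ is attained on any spanning set. Hence $|\omega_\lambda|=\mu$ for some $\lambda=dm_{n-1}$ of the second kind. We fix the corresponding $m$.

Since $H^1(L^G,W_{n+1})=0$, there is a vector $z=(z_0,\dots,z_n)\in W_{n+1}(L)$ with $\rho(z)=z+m$. Here and below, sums and differences of vectors are taken in the Witt group. The coordinates $z_0,\dots,z_{n-1}$ lie in $M$, and $z_n$ is a $D$-invariant generator for $m_n|_A$. Write $z_n=g+e$ with $g\in M$ and $|e|\leqslant u$. The projection onto $D$-invariants preserves $M$, and by~\eqref{e.adm} it does not increase absolute values. So we may assume that $e$ is $D$-invariant. Then~\eqref{e.adm} gives $|\rho(e)-e|<u$.

The vector $z'=(z_0,\dots,z_{n-1},g)=z-(0,\dots,0,e)$ lies in $W_{n+1}(M)$, and
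\begin{equation}\label{e.witt}
\rho(z')-z'=\bigl(m_0,\dots,m_{n-1},\ m_n-(\rho(e)-e)\bigr)
\end{equation}
in $W_{n+1}(M\otimes_FF[G/A])$. The last coordinate on the right has norm less than $u$.

For $0\leqslant j\leqslant n$, consider the closed form
\[
\theta_j=\sum_{i=0}^{j}X_i^{p^{j-i}-1}\,dX_i
\]
on $W_{n+1}$, where $X_0,\dots,X_n$ are the coordinates. Over $\ZZ$ it is $p^{-j}$ times the differential of the $j$-th ghost component, so it is translation invariant. Its value at the origin is $dX_j$, and in characteristic $p$ we have $\mathcal{C}\theta_n=\theta_{n-1}$. Let $\eta_j\in\Omega_M$ be the pull-back of $\theta_j$ by $z'$.

View $\xi_i$ as an $F[\varepsilon]$-point of $G/A$, where $\varepsilon^2=0$. By the invariance of $\theta_j$, the $j$-th coordinate of $\rho(z')-z'$ takes the value $\varepsilon\,\eta_j(\xi_i)$ at this point. So~\eqref{e.witt} shows that
\[
\eta_{n-1}=\omega_\lambda\qquad\text{and}\qquad|\eta_n(\xi_i)|<u\ \text{ for all } i.
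\]
Using~\eqref{e.cartier} and~\eqref{e.mu}, we conclude that
\[
\mu^p=|\eta_{n-1}|^p=|\mathcal{C}\eta_n|^p\leqslant|\eta_n|<\mu u.
\]
This is the second inequality in~\eqref{e.two}. Lemma~\ref{lem.obstruction}, and with it Theorem~\ref{thm.main}, is proved.
\qed

\section{Applications}
\label{sect.applications}

We first pass from finite to affine group schemes, and record the case of truncated Barsotti--Tate groups. We then return to fixed points. The proof in~\cite{rv} depends on the fact that every finite $p$-group acts faithfully on a curve with a smooth fixed point. Part (c) below says what becomes of this fact for commutative unipotent group schemes.

\begin{corollary}\label{cor.main}
Let $F$ be an algebraically closed field of characteristic $p>0$.

{\rm(a)} Let $G$ be a commutative affine group scheme of finite type over $F$, and let $\overline G$ be the finite group scheme $G/G^0_{\rm red}$. Then
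\[
\ed_F(G;p)=\dim\Lie(G)-\dim(G)+\delta,
\]
where $\delta=1$ if $\ker\Fr_{\overline G}\subset\im\Ver_{\overline G}$ and $\overline G$ is not diagonalizable, and $\delta=0$ otherwise.

{\rm(b)} Let $\mathcal{G}$ be a $p$-divisible group over $F$ which is not of multiplicative type. Then $\ed_F(\mathcal{G}[p^n];p)=\dim(\mathcal{G})+1$ for every $n\geqslant1$. In particular, $\ed_F(B[p^n];p)=\dim(B)+1$ for every nonzero abelian variety $B$.

{\rm(c)} Let $G\neq1$ be a finite commutative unipotent group scheme over $F$. The least dimension of an irreducible generically free $G$-variety with a smooth fixed point is $\ed_F(G;p)$. There is a curve with these properties if and only if $G^0\simeq\alpha_{p^n}$ for some $n\geqslant0$.
\end{corollary}

\begin{proof}
(a) The group $G$ is the product of a diagonalizable group and a unipotent group. The maximal torus is a direct factor of the first. The reduced identity component of the second is split unipotent, so its $H^1$ and $H^2$ vanish over every field $K\supset F$. Hence $H^1(K,G)\to H^1(K,\overline G)$ is bijective for all $K$, and $\ed_F(G;p)=\ed_F(\overline G;p)$. As $G\to\overline G$ is smooth, $\dim\Lie(\overline G)=\dim\Lie(G)-\dim(G)$. Now apply Theorem~\ref{thm.main}.

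(b) The Frobenius kernel of $\mathcal{G}$ has order $p^{\dim(\mathcal{G})}$, and it is the image of the Verschiebung of $\mathcal{G}[p]$. So $\mathcal{G}[p^n]$ falls under the first case of Theorem~\ref{thm.main}.

(c) The proof of Proposition~\ref{prop.versal}(a), with a fixed point in place of $\Delta$, shows that every such variety has dimension at least $\ed_F(G;p)$. Conversely, in Section~\ref{sect.proof} we constructed a $G$-field of transcendence degree $\ed_F(G;p)$ with a linear admissible absolute value. Since $G$ is unipotent, it fixes every point of the divisor $\Delta$ in the corresponding smooth variety $X$.

By Theorem~\ref{thm.main}, $\ed_F(G;p)=1$ if and only if either $G^0=1$, or $\ker\Fr_{G^0}$ has order $p$ and is not contained in $\im\Ver_{G^0}$. In the second case the infinitesimal group $\im\Ver_{G^0}$ has zero Lie algebra, so it is trivial. Then $G^0$ is a product of groups $\alpha_q$, with a single factor because $\dim\Lie(G)=1$. The converse is clear.
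\end{proof}

\begin{thebibliography}{KM08}

\bibitem[DG70]{dg}
M.~Demazure and P.~Gabriel, \emph{Groupes alg\'ebriques. Tome I}, Masson, Paris; North-Holland, Amsterdam, 1970.

\bibitem[DR15]{dr}
A.~Duncan and Z.~Reichstein, \emph{Versality of algebraic group actions and rational points on twisted varieties}, J. Algebraic Geom. \textbf{24} (2015), no.~3, 499--530.

\bibitem[Fa20]{fakhruddin}
N.~Fakhruddin, \emph{Finite group schemes of essential dimension one}, Doc. Math. \textbf{25} (2020), 55--64.

\bibitem[Go23]{gouthier}
B.~Gouthier, \emph{Infinitesimal rational actions}, preprint, 2023.

\bibitem[Hy87]{hyodo}
O.~Hyodo, \emph{Wild ramification in the imperfect residue field case}, in \emph{Galois representations and arithmetic algebraic geometry}, Adv. Stud. Pure Math. \textbf{12}, North-Holland, Amsterdam, 1987, 287--314.

\bibitem[Ja11]{jarden}
M.~Jarden, \emph{Algebraic patching}, Springer Monographs in Mathematics, Springer, Heidelberg, 2011.

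\bibitem[KM08]{km}
N.~A.~Karpenko and A.~S.~Merkurjev, \emph{Essential dimension of finite $p$-groups}, Invent. Math. \textbf{172} (2008), no.~3, 491--508.

\bibitem[Le04]{ledet}
A.~Ledet, \emph{On the essential dimension of $p$-groups}, in \emph{Galois theory and modular forms}, Dev. Math. \textbf{11}, Kluwer, Boston, 2004, 159--172.

\bibitem[Me13]{merkurjev}
A.~S.~Merkurjev, \emph{Essential dimension: a survey}, Transform. Groups \textbf{18} (2013), no.~2, 415--481.

\bibitem[RV18]{rv}
Z.~Reichstein and A.~Vistoli, \emph{Essential dimension of finite groups in prime characteristic}, C. R. Math. Acad. Sci. Paris \textbf{356} (2018), no.~5, 463--467.

\bibitem[RY00]{ry}
Z.~Reichstein and B.~Youssin, \emph{Essential dimensions of algebraic groups and a resolution theorem for $G$-varieties}, with an appendix by J.~Koll\'ar and E.~Szab\'o, Canad. J. Math. \textbf{52} (2000), no.~5, 1018--1056.

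\bibitem[To19]{tossici}
D.~Tossici, \emph{Essential dimension of infinitesimal commutative unipotent group schemes}, Boll. Unione Mat. Ital. \textbf{12} (2019), 575--581.

\bibitem[TV13]{tv}
D.~Tossici and A.~Vistoli, \emph{On the essential dimension of infinitesimal group schemes}, Amer. J. Math. \textbf{135} (2013), no.~1, 103--114.

\end{thebibliography}
\end{document}
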